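\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\LOCAL}{\mathsf{LOCAL}}

\title{Optimal Distributed Domination\\in Planar Graphs in Six Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that six rounds of the $\LOCAL$ model suffice to compute,
deterministically, a $7$-approximation of minimum dominating set on planar
graphs. No deterministic constant-round algorithm has a smaller ratio.
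The best ratio previously known for six rounds was $52$. The recent ratios
$8+\eps$, $7+\eps$ and $7$ all rely on approximating a linear program, in a
number of rounds that depends on $\eps$ or is an unspecified constant.
Our algorithm makes one selection and one vote, and its analysis is a
discharging argument on a triangulated minor. We also determine the least
number of rounds that allows any constant ratio: three rounds give ratio
$56$, while every two-round algorithm has ratio $\Omega(n^{1/3})$.
\end{abstract}

\section{Introduction}

A set $D$ of vertices of a graph $G=(V,E)$ is dominating if each vertex
outside $D$ is adjacent to a vertex of $D$. The least size of such a set is
$\gamma(G)$. An algorithm has ratio $\alpha$ if it always returns a
dominating set with at most $\alpha\gamma(G)$ vertices.

We work in the $\LOCAL$ model \cite{Linial}. Vertices have distinct
identifiers and exchange messages of any size in synchronous rounds.
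Since we count rounds exactly, we fix the initial knowledge: a vertex
knows its own identifier and degree. After $t$ rounds it knows the
neighbors of all vertices at distance less than $t$, and the identifiers
and degrees of all vertices at distance at most $t$. It then decides
whether it belongs to the output.

On planar graphs, Czygrinow et al.~\cite{CHW} ruled out ratios below $5$
for deterministic constant-round algorithms. Hilke et al.~\cite{HLS}
raised this bound to $7$.

The first upper bounds came from a six-round algorithm of Lenzen et
al.~\cite{LPW}. They proved ratio $130$, and Wawrzyniak~\cite{W14} proved
ratio $52$. Later algorithms used more rounds to get better ratios.
Heydt et al.~\cite{Heydt} obtained $11+\eps$, and Wawrzyniak~\cite{W26}
obtained $8+\eps$. Amiri and Siebertz~\cite{AS} and Picavet~\cite{Picavet}
then reached $7+\eps$. The fastest of these $(7+\eps)$-approximations takes
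$O(\eps^{-4}\log^2(1/\eps))$ rounds \cite{Picavet}; see also
Senge~\cite{Senge}. Finally, Amiri, Siebertz and Wawrzyniak~\cite{ASW}
obtained ratio exactly $7$. They solve a linear program with relative
error $1/294$, and their theorem states only that the number of rounds is
constant. We show that the original six rounds are enough for the optimal
ratio.

\begin{theorem}\label{thm:main}
There is a deterministic six-round $\LOCAL$ algorithm that computes, on
every nonempty planar graph $G$, a dominating set of size at most
$7\gamma(G)-2$.
\end{theorem}

By \cite{HLS}, no larger constant number of rounds gives a better
deterministic ratio. The next result shows that the number six is within a
factor of two of the best possible.

\begin{theorem}\label{thm:threshold}
On planar graphs with $n$ vertices, there is a deterministic three-round
algorithm with ratio $56$. Every two-round algorithm has ratio
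$\Omega(n^{1/3})$, even if it is randomized and knows $n$.
\end{theorem}

Thus the least number of rounds for ratio $7$ lies between three and six.
We do not determine it exactly.

\paragraph*{Comparison with earlier algorithms.}
Our algorithm has the same two phases as that of Lenzen et al.~\cite{LPW}.
It selects the vertices whose neighborhoods are hard to dominate, and then
undominated vertices vote for neighbors of large residual degree. We change
the selection test and the score used in the vote. We also apply a standard
set cover reduction: a vertex does not vote if its closed neighborhood
properly contains another one.

The owner blocks in our analysis are those of Wawrzyniak~\cite{W26}, and
our charge is related to the count of corners in that paper. A degree count
in a contracted graph is also used in \cite{ASW}. The main new step is to
pay for both phases from a single use of Euler's formula, so that their
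costs do not add up. The result of \cite{ASW} remains stronger in other
respects. It uses short messages, compares with the fractional optimum, and
covers more graph classes.

\paragraph*{Related work.}
No constant ratio is possible in constant time on general graphs
\cite{KMW}. On planar graphs, $O(\log^* n)$ rounds give ratio $1+\eps$
\cite{CHW}, and five rounds were known to give ratio $302$ \cite{BGPW}.
On outerplanar graphs, a simple degree rule has the optimal ratio $5$
\cite{BCGW}.

\paragraph*{Why one vote gives seven.}
Let every selected vertex cost six units, and let $D$ be a minimum
dominating set. Euler's formula provides six units of charge per vertex of
$D$. Suppose that $d\in D$ has $r\le10$ undominated neighbors, and that it
pays one unit for each of them. Roughly, a vertex of residual degree at
least $r$ then holds $r-4$ units. So a vote by a neighbor of $d$ needs only
$10-r$ further units. If $d$ is also selected, its total is
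\[
 6+6+r+r(10-r)\le42=6\cdot7 .
\]
The full proof must also handle vertices of degree three and large common
neighborhoods.

Section~\ref{sec:structure} defines the charge and
Section~\ref{sec:algorithm} gives the algorithm. We analyze it in
Sections~\ref{sec:payments} and~\ref{sec:center}, and prove
Theorem~\ref{thm:threshold} in Section~\ref{sec:threshold}.

\section{Owner blocks and the structural lemma}\label{sec:structure}

Graphs are finite and simple, and $G$ is planar. The open and closed
neighborhoods $N(v)$ and $N[v]$ always refer to $G$. We put
$N[Z]=\bigcup_{z\in Z}N[z]$ and $a^+=\max\{a,0\}$.

\begin{fact}\label{fact:k33}
If $d,z,z'$ are distinct vertices, then $|N(d)\cap N(z)\cap N[z']|\le3$ and
$|N(d)\cap N[z]\cap N[z']|\le4$.
\end{fact}
\begin{proof}
Since $G$ contains no $K_{3,3}$, the three vertices have at most two common
neighbors. The only other possible elements are $z'$ in the first set, and
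$z,z'$ in the second.
\end{proof}

\begin{definition}\label{def:cover}
A \textbf{cover} of a vertex $u$ is a set $Z\subseteq V\setminus\{u\}$ with
$|Z|\le3$ such that
\begin{enumerate}[(i)]
\item $|N(u)\setminus N[Z]|\le11-2|Z|$, and
\item every $p\in N(u)$ with $N[p]\subseteq N[u]$ lies in $N[Z]$.
\end{enumerate}
A vertex is \textbf{soft} if it has a cover, and \textbf{hard} otherwise.
\end{definition}

\begin{definition}
Fix a minimum dominating set $D$, and call its vertices \textbf{centers}.
Give each vertex $v$ an \textbf{owner} $m(v)\in D\cap N[v]$, with $m(d)=d$
for every center $d$. The \textbf{block} of $d$ is $B_d=m^{-1}(d)$.
\end{definition}

Let $K$ be a set of non-centers with $|D\cup K|\ge4$. Contract the edge
$vm(v)$ for every $v\notin D\cup K$, and remove loops and parallel edges.
Then add edges to obtain a simple plane triangulation $T$ on $D\cup K$.
Every edge of $G$ between vertices of $D\cup K$ is an edge of $T$. Also,
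\begin{equation}\label{eq:contract}
 u\in K\text{ and }v\in N(u)\setminus K
 \quad\Longrightarrow\quad um(v)\in E(T).
\end{equation}

\begin{definition}
For $u\in K$, let $g(u)$ be its degree in $T$, and let $j(u)$ be the number
of centers adjacent to it in $T$. The \textbf{charge} of $u$ is
\[
 e(u)=j(u)+\max\{g(u),2j(u)\}-6 .
\]
\end{definition}

\begin{lemma}\label{lem:charge}
We have $\sum_{u\in K}e(u)\le6|D|-12$. Every hard vertex $u\in K$ has
$e(u)\ge6$.
\end{lemma}
\begin{proof}
Euler's formula gives
\[
 \sum_{u\in K}(g(u)-6)+\sum_{d\in D}\deg_T(d)=6|D|-12 .
\]
The second sum counts the corners of faces at centers. In a face with one
center, give $1/2$ to each of the two other vertices. In a face with two
centers, give $2$ to the third vertex. The total given is at most the
second sum.

A vertex $u\in K$ receives $j(u)$, plus one for each pair of centers that
are consecutive around $u$. There are $g(u)$ consecutive pairs, and each of
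the $g(u)-j(u)$ non-centers lies in two of them. So $u$ receives at least
$j(u)+(2j(u)-g(u))^+$. Adding $g(u)-6$ gives $e(u)$, which proves the first
claim.

Suppose that $e(u)\le5$, and let $Z$ be the set of centers adjacent to $u$
in $T$. Then $|Z|\le3$ and $g(u)-|Z|\le11-2|Z|$. By \eqref{eq:contract},
every vertex of $N(u)\setminus N[Z]$ lies in $K$, so it is one of the
$g(u)-|Z|$ other neighbors of $u$ in $T$. If $N[p]\subseteq N[u]$, then
$m(p)\in N(u)$, and hence $m(p)\in Z$. Thus $Z$ is a cover of $u$.
\end{proof}

\section{The six-round algorithm}\label{sec:algorithm}

\subsection{The two phases}

Let $H$ be the set of hard vertices, and let $R=V\setminus N[H]$. For a
vertex $y$, put $r(y)=|N(y)\cap R|$. Its \textbf{score} is
\[
 s(y)=\begin{cases} r(y)&\text{if }y\in R,\\
 r(y)-\tfrac12&\text{if }y\notin R.\end{cases}
\]
The score of $y$ \textbf{as seen by} $x\in N[y]$ is
\[
 s_x(y)=s(y)-\max_{z\notin N[x]}\bigl(|N(y)\cap R\cap N[z]|-6\bigr)^+ ,
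\]
where an empty maximum is zero. A \textbf{voter} is a vertex $x\in R$ for
which there is no vertex $p$ with $N[p]\subsetneq N[x]$.

\begin{enumerate}[label={Phase \arabic*.},leftmargin=*]
\item Select $H$.
\item Each voter $x$ votes for a vertex $y\in N[x]$ that maximizes
$s_x(y)$, breaking ties arbitrarily. Select the set $Y$ of vertices that
receive a vote.
\end{enumerate}
The output is $S=H\cup Y$. All vertices of $N[R]$ are soft. In particular,
this holds for the vertices of $Y$.

\subsection{Correctness and the number of rounds}

\begin{lemma}\label{lem:rounds}
The set $S$ is dominating and can be computed in six rounds.
\end{lemma}
\begin{proof}
Let $v\in R$, and choose $x$ with $N[x]\subseteq N[v]$ and $|N[x]|$
minimum. Then $N[x]$ avoids $H$, so $x$ is a voter. Its vote dominates $v$.

After two rounds, each vertex $u$ knows $N(w)$ for all $w\in N[u]$. Hence
it knows all nonempty sets $N(u)\cap N[z]$. A cover stays a cover if we
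drop a vertex that dominates nothing in $N(u)$, so $u$ can decide whether
it is hard. It also knows whether $N[u]$ properly contains another closed
neighborhood. Vertices announce membership in $H$ in round three, and
membership in $R$ in round four. In round five, each vertex $y$ sends
$s_x(y)$ to each neighbor $x$. The votes are sent in round six.
\end{proof}

\section{Payments}\label{sec:payments}

A non-center $y$ is \textbf{marked} if $y\in S$ or $s(y)\ge4$. Let $P$ be
the set of unmarked non-centers in $R$ that have at least two marked
neighbors or at least two neighbors in $D$. Let $K$ consist of $P$ and all
marked vertices. If $|D\cup K|\le3$, then $|S|\le3\le7|D|-2$. We may
therefore assume that $|D\cup K|\ge4$ and form $T$ as in
Section~\ref{sec:structure}.

Each $u\in K$ starts with its charge $e(u)$. We move charge so that every
selected non-center ends with at least six units.

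\subsection{The four rules}

Call $p\in P$ \textbf{lean} if $g(p)=3$ and $j(p)=1$. Such a vertex has two
marked neighbors $y,y'$ in $G$, which we call its \textbf{flanks}. They are
soft, since $p\in R$. The neighbors of $p$ in $T$ are exactly $y$, $y'$ and
$d=m(p)$, and $pdy$ and $pdy'$ are faces. An edge lies in two faces, so
\begin{equation}\label{eq:flank}
 \text{a vertex is a flank of at most two lean vertices in any one block.}
\end{equation}
For a soft marked vertex $y$ and a soft center $d$ adjacent to it in $T$,
put
\[
 b(y,d)=\begin{cases}
 1&\text{if }yd\notin E(G),\\
 1/2&\text{if }yd\in E(G)\text{ and }d\notin R,\\
 1/4&\text{if }yd\in E(G),\ d\in R\text{ and }y\notin R,\\
 0&\text{otherwise.}
 \end{cases}
\]
For each $y\in Y\setminus D$, fix a voter $x_y$ that voted for $y$.

\begin{enumerate}[(R1)]
\item Let $v\in R$ be a non-center with exactly one neighbor in $D$. If
$v\in K$, then $m(v)$ pays $1$ to $v$. Otherwise $v$ has at most one marked
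neighbor, and $m(v)$ pays $1$ to this neighbor if it exists.
\item For each $y\in Y\setminus D$, the center $m(x_y)$ pays the
\textbf{fee} $(10-s_{x_y}(y))^+$ to $y$.
\item Let $p$ be lean, with owner $d$ and flanks $y,y'$. The flanks pay
$b(y,d)$ and $b(y',d)$ to $p$, and $d$ pays $(1-b(y,d)-b(y',d))^+$ to $p$.
If the last amount is positive, we call $p$ \textbf{costly}.
\item Let $y$ be soft and marked, let $d$ be a center, and put
$a(y,d)=|N(y)\cap R\cap B_d|$. Then $y$ pays the \textbf{refund}
$(a(y,d)-6)^+$ to $d$, with one exception. If $y\in Y$, $x_y\in N[d]$, and
this amount exceeds $(s(y)-10)^+$, then $y$ pays only $(s(y)-10)^+$. We
call such a refund \textbf{reduced}.
\end{enumerate}

\subsection{The final charges}

\begin{lemma}\label{lem:final}
After the payments, every vertex of $K$ has nonnegative charge, and every
vertex of $S\setminus D$ has charge at least $6$.
\end{lemma}
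\begin{proof}
A hard vertex makes no payment, so Lemma~\ref{lem:charge} applies to it.
Let $p\in P$. If $j(p)\ge2$, then $e(p)\ge3j(p)-6\ge0$. If $j(p)=1$, then
$p$ has charge at least $g(p)-4$ after (R1). This is negative only if $p$
is lean, and then $p$ receives at least $1$ by (R3).

Now let $y$ be soft and marked. Let $j_0\ge1$ count the centers in $N(y)$,
let $j_1=j(y)-j_0$, and let $j_2$ count the soft centers in
$N(y)\setminus R$. Each vertex of $N(y)\cap R$ is either a neighbor of $y$
in $T$ or brings $y$ one unit by (R1). The $j_1+j_2$ centers just counted
are further neighbors of $y$ in $T$. If $y\notin R$, then $y$ also has a
hard neighbor, which lies in $D\cup K$ and has not been counted. If
$y\in R$ and $j_0=1$, then $y$ receives one unit for itself. We use
$e(y)\ge g(y)+j_0+j_1-6$. After (R1), the charge of $y$ is at least
\[
 \begin{cases}
 r(y)-4+2j_1+j_2=s(y)-4+2j_1+j_2&\text{if }y\in R,\\
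 r(y)-5+j_0+2j_1+j_2\ge s(y)-4+2j_1+j_2+j_0/2&\text{if }y\notin R.
 \end{cases}
\]
By \eqref{eq:flank}, the terms after $s(y)-4$ cover all payments of $y$ in
(R3). Let $\rho$ be the sum of the refunds paid by $y$. Its final charge is
at least $s(y)-\rho-4$, plus its fee.

Suppose that $y\notin Y$. If $\rho=0$, then $s(y)-\rho\ge4$ because $y$ is
marked. If $\rho>0$, then $s(y)-\rho\ge6-\frac12$. In both cases the final
charge is nonnegative.

Suppose that $y\in Y$, and put $x=x_y$. By (R2), it is enough to show that
\[
 s(y)-\rho\ge\min\{10,s_x(y)\}.
\]
This is clear if $\rho=0$. If two or more refunds are positive, then
$s(y)-\rho\ge12-\frac12$. So assume that only one center $d$ gets a
positive refund. If $d\notin N[x]$, we take $z=d$ in the definition of
$s_x(y)$. Since $B_d\subseteq N[d]$, this gives $s_x(y)\le s(y)-\rho$. If
$d\in N[x]$, then $\rho\le(s(y)-10)^+$, and so
$s(y)-\rho\ge\min\{10,s(y)\}$.
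\end{proof}

\section{The cost of a center and the approximation guarantee}
\label{sec:center}

We split the \textbf{cost} of a center $d$ into three parts:
\begin{itemize}
\item $\tau$ is what $d$ pays in (R1), minus the refunds it receives;
\item $\lambda$ is what $d$ pays in (R3);
\item $\varphi$ is the sum of the fees paid by $d$, plus $6$ if $d\in S$.
\end{itemize}
We will prove that $\tau+\lambda+\varphi\le36$. A hard center has no vertex
of $R$ in its block, so its cost is $6$. From now on, fix a soft center
$d$ and write
\[
 A=N(d)\cap R,\qquad r=|A|,\qquad s=s(d),\qquad A_z=A\cap N[z].
\]
Clearly $\tau\le r$. Costly vertices below are those owned by $d$. They all
lie in $A$, and $\lambda$ is at most their number.

\subsection{Costly vertices and refunds}

\begin{lemma}\label{lem:costly}
Every costly vertex $p$ satisfies $N[p]\subseteq N[d]$, and
$\lambda\le r/2$. Moreover, $\lambda=0$ if $d\notin R$, or if $d$ is a
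voter and $r\ge4$.
\end{lemma}
\begin{proof}
Let $p$ be costly. The definition of $b$ shows that $d\in R$ and that both
flanks lie in $N(d)$. Any other neighbor of $p$ in $G$, apart from $d$,
lies outside $D\cup K$. By \eqref{eq:contract}, its owner is $d$. Hence
$N[p]\subseteq N[d]$. Since $p\in R$ is unmarked, $r(p)\le3$. So if
$r\ge4$, the inclusion is proper and $d$ is not a voter.

The center pays $1/2$ for $p$, plus $1/4$ for each flank of $p$ in $R$.
Such a flank lies in $A$ and is not costly. If there are $L$ costly
vertices, then \eqref{eq:flank} gives $\lambda\le L/2+2(r-L)/4=r/2$.
\end{proof}

For $z\ne d$, let $c(z)$ be the number of costly vertices in $A_z$. Let
$\pi(z)$ be what $d$ pays in (R1) on account of the vertices $v\in A_z$,
minus the refund from $z$ to $d$, if any.

\begin{lemma}\label{lem:trace}
For every $z\ne d$, we have $c(z)\le4$ and $\pi(z)\le11.5$. Unless $z$ pays
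a reduced refund to $d$, we also have $\pi(z)+c(z)\le8$.
\end{lemma}
\begin{proof}
If $z$ is hard, then $A_z$ is empty. If $z$ is a center, then every
non-center in $A_z$ has two neighbors in $D$, so $\pi(z)=c(z)=0$. If $z$ is
an unmarked non-center, then $s(z)<4$ gives $|N[z]\cap R|\le4$. So $\pi(z)$
and $c(z)$ are both at most $4$.

It remains to consider a soft marked vertex $z$. It is a flank of every
costly vertex in $A_z$, so $c(z)\le2$. Put $a=a(z,d)$. The vertices of
$A_z$ for which $d$ pays lie in $(B_d\setminus\{d\})\cap R\cap N[z]$. There
are at most $a+1$ of them. If $d\in R$, there are at most $a$, because
whenever $z$ is one of them, $d$ is counted in $a$. With a full refund, we
thus have $\pi(z)\le6$ if $d\in R$. If $d\notin R$, we have $\pi(z)\le7$
and $c(z)=0$. With a reduced refund,
$\pi(z)\le a+1-(s(z)-10)\le11.5$, since $s(z)\ge a-\frac12$.
\end{proof}

\subsection{The fees}

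Every fee paid by $d$ belongs to a voter $x\in N[d]$, and different fees
belong to different voters. Since $x$ could have voted for $d$, its fee is
at most $(10-s_x(d))^+$. If $d\in S$, then some voter in $N[d]$ voted for
$d$, and no fee belongs to that voter. Put
\[
 f=(10-s)^+,\qquad \sigma_x=(10-s_x(d))^+-f\ge0,\qquad
 X=\sum_{x\in A}\sigma_x .
\]
If $s\ge4$, then $f\le6$. Whether or not $d\in S$, it follows that
\begin{equation}\label{eq:fees}
 \varphi\le\begin{cases}
 6+rf+\sigma_d+X&\text{if $d$ is a voter},\\
 6+(r-1)f+X&\text{otherwise.}
 \end{cases}
\end{equation}
For $s\ge4$, choose $z_0\ne d$ with $|A\setminus A_{z_0}|$ minimum, and
call this minimum $\ell$.

\begin{lemma}\label{lem:fees}
Let $s\ge4$.
\begin{enumerate}[(i)]
\item If $d$ is a voter, then $\sigma_d\le(\min\{r,10\}-6)^+$.
\item We have $X=0$ for $r\le7$, $X\le1$ for $r=8$, $X\le2$ for $r=9$,
$X\le15$ for $r=10$, $X\le11$ for $r\in\{11,12\}$, and $X\le5$ for
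$r\ge13$.
\item If $r\ge13$ and $\ell\ge5$, then $d$ pays no fee.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\delta=r-s\in\{0,\frac12\}$. For $x\in N[d]$, the definition of the
score gives
\begin{equation}\label{eq:seen}
 s_x(d)=\min\Bigl\{r,\ 6+\min_{z\notin N[x]}|A\setminus A_z|\Bigr\}-\delta
 \ \ge\ \min\{r,6+\ell\}-\delta .
\end{equation}
This proves (iii). It also proves (i), since $\delta=0$ for a voter.

By \eqref{eq:seen}, each of the $\ell$ vertices $x\in A\setminus A_{z_0}$
has $\sigma_x\le(\min\{r-6,4.5\}-\ell)^+$. Their total contribution to $X$
is $0$ for $r\le7$, at most $1$ for $r=8$, at most $2$ for $r=9$, and never
more than $5$.

Now let $x\in A_{z_0}$. If $z\notin N[x]$, then $z\ne z_0$ and $z\ne d$.
Fact~\ref{fact:k33} gives $|A\setminus A_z|+\ell\ge r-4$. By the choice of
$z_0$, we get $|A\setminus A_z|\ge(r-4)/2$. Hence
$s_x(d)\ge\min\{r,4+\lceil r/2\rceil\}-\delta$. So $\sigma_x\le1$ for
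$r=10$, $\sigma_x\le\frac12$ for $r\in\{11,12\}$, and $\sigma_x=0$ for all
other $r$. Adding the two contributions proves (ii).
\end{proof}

\subsection{The approximation guarantee}

\begin{proposition}\label{prop:cost}
Every center has cost at most $36$.
\end{proposition}
\begin{proof}
We keep the notation for the soft center $d$ and distinguish four cases.

\emph{Case 1: $s<4$.} Here $r\le4$, so $s_x(d)=s$ for all $x\in N[d]$. Each
voter in $N[d]$ accounts for at most $10-s$ in $\varphi$, even if it votes
for $d$. If $d\in R$, then $r\le3$ and the cost is at most
$(r+1)(10-r)+3r/2\le32.5$. If $d\notin R$, the cost is at most
$r(10.5-r)+r\le30$.

\emph{Case 2: $s\ge4$ and $r\le12$.} We use $\tau\le r$, inequality
\eqref{eq:fees}, and Lemmas~\ref{lem:costly} and~\ref{lem:fees}. The cost
is at most $6+Q+X$, where
\[
 Q=\begin{cases}
 r+r(10-r)^++(\min\{r,10\}-6)^+&\text{if $d$ is a voter},\\
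 3r/2+(r-1)(10-r)^+&\text{if $d\in R$ is not a voter},\\
 r+(r-1)(10.5-r)^+&\text{if }d\notin R .
 \end{cases}
\]
The following table shows that $Q+X\le30$.
\begin{center}
\begin{tabular}{lccccccccc}
\toprule
$r$&4&5&6&7&8&9&10&11&12\\
\midrule
$Q$, $d$ a voter&28&30&30&29&26&21&14&15&16\\
$Q$, $d\in R$ not a voter&24&27.5&29&28.5&26&21.5&15&16.5&18\\
$Q$, $d\notin R$&--&27&28.5&28&25.5&21&14.5&11&12\\
bound on $X$&0&0&0&0&1&2&15&11&11\\
\bottomrule
\end{tabular}
\end{center}

\emph{Case 3: $r\ge13$ and $\ell\le4$.} Now $f=0$. By
Lemma~\ref{lem:trace}, $\tau\le\pi(z_0)+\ell\le15.5$ and
$\lambda\le c(z_0)+\ell\le8$. If $d$ is a voter, then $\lambda=0$ and
$\varphi\le6+4+5$. Otherwise $\varphi\le6+5$. The cost is at most $34.5$.

\emph{Case 4: $r\ge13$ and $\ell\ge5$.} Lemma~\ref{lem:fees}(iii) gives
$\varphi\le6$. Let $Z$ be a cover of $d$. By Lemma~\ref{lem:costly} and
Definition~\ref{def:cover}(ii), all costly vertices lie in $N[Z]$. If no
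vertex of $Z$ pays a reduced refund to $d$, then Lemma~\ref{lem:trace}
gives
\[
 \tau+\lambda\le\sum_{z\in Z}(\pi(z)+c(z))+|A\setminus N[Z]|
 \le8|Z|+11-2|Z|\le29 .
\]

Suppose instead that some $z\in Z$ pays a reduced refund to $d$. Then
$x=x_z$ lies in $N[d]$ and voted for $z$, so $s(z)\ge s_x(z)\ge s_x(d)$.
The refund is therefore at least $s_x(d)-10$. If $s_x(d)=s$, this gives
$\tau\le r-(s-10)\le10.5$. Otherwise $s_x(d)=s-|A_w|+6$ for some
$w\notin N[x]$. Since $w\ne z$ and $w\ne d$, we obtain
\[
 \tau\le(r-|A_w|)+\pi(w)-(s-|A_w|-4)\le\tfrac12+11.5+4=16 .
\]
Also $\lambda\le\sum_{u\in Z}c(u)\le12$. So $\tau+\lambda\le28$, and the
cost in Case 4 is at most $35$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:final}, the final charge of $K$ is at least
$6|S\setminus D|$. It equals the initial charge plus the net payments of
the centers. Add $6|S\cap D|$ to both quantities. Lemma~\ref{lem:charge}
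and Proposition~\ref{prop:cost} give
\[
 6|S|\le(6|D|-12)+36|D| .
\]
Hence $|S|\le7\gamma(G)-2$. Lemma~\ref{lem:rounds} completes the proof.
\end{proof}

\section{Two and three rounds}\label{sec:threshold}

The two propositions of this section prove Theorem~\ref{thm:threshold}.

\subsection{A constant ratio in three rounds}

We use the structural theorem of Wawrzyniak~\cite{W26}. For a non-center
$x$, let $k_x$ count the blocks other than $B_{m(x)}$ that meet $N(x)$. The
theorem states that, in a planar graph,
$\sum_{x\notin D}(k_x-2)^+\le(4|D|-12)^+$. In particular, the set $U$ of
non-centers whose neighbors lie in at least four blocks has size at most
$4|D|$.

The following two notions come from Heydt et al.~\cite{Heydt}. Call $u$
\textbf{easy} if $N(u)\subseteq N[Z]$ for some
$Z\subseteq V\setminus\{u\}$ with $|Z|\le3$. Call two vertices
\textbf{partners} if they have at least ten common neighbors. Every partner
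of $u$ lies in every such set $Z$. Indeed, by Fact~\ref{fact:k33}, $Z$
would otherwise dominate at most nine of the common neighbors. So an easy
vertex has at most three partners.

\begin{proposition}
There is a deterministic three-round algorithm with ratio $56$ on planar
graphs.
\end{proposition}
\begin{proof}
Select a vertex $u$ if one of the following holds:
\begin{enumerate}[(a)]
\item $u$ is not easy;
\item $u$ has a partner $z$ such that at most three partners of $z$ are
within distance two of $u$, counting $u$ itself;
\item all vertices of $N[u]$ are easy, and $u$ is not a common neighbor of
two partners.
\end{enumerate}
These conditions depend only on the sets $N(w)$ for $w$ within distance two
of $u$. They can thus be tested in three rounds. If $u$ fails (c), then
either $N[u]$ contains a vertex satisfying (a), or $u$ is adjacent to two
easy partners. In the second case both partners satisfy (b). So the output
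is dominating.

We have $|D\cup U|\le5|D|$. Let $u\notin D\cup U$. The centers of the at
most three blocks meeting $N(u)$ dominate $N(u)$. Hence $u$ is easy, and
each partner $z$ of $u$ is one of these centers. So the blocks $B_{m(u)}$
and $B_z$ are equal or joined by an edge. Contracting all blocks gives a
planar graph, so there are at most $7|D|$ such ordered pairs of blocks. Any
two vertices of a block are within distance two. For each pair, at most
three vertices $u$ can therefore satisfy (b) with this $z$. This accounts
for at most $21|D|$ vertices.

Finally, let a non-center $u$ satisfy (c). Its owner $d$ is easy, so we may
fix a set $Z$ for $d$ as above. Either $u\in Z$, or $u$ is a common
neighbor of $d$ and a vertex of $Z$ that is not a partner of $d$. Each
block thus contains at most $3+3\cdot9=30$ such vertices. The total is at
most $(5+21+30)|D|$.
\end{proof}

\subsection{No constant ratio in two rounds}

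\begin{proposition}
Let a possibly randomized two-round algorithm always return a dominating
set on planar graphs. Then its expected ratio is $\Omega(n^{1/3})$ on some
connected planar graphs with $n$ vertices, for infinitely many $n$.
\end{proposition}
\begin{proof}
A \emph{link} of size $q$ between two vertices is a set of $q$ new vertices
adjacent to both. Let $t\ge3$. Start with vertices $h,w,u_1,\dots,u_t$. For
each $i$, add the edge $hu_i$, a link of size $t^2-t-1$ between $h$ and
$u_i$, and a link of size $t$ between $w$ and $u_i$. The resulting graph
$F$ is planar. In it, $w$ and all $u_i$ have degree $t^2$.

To form $G_0$, take two copies of $F$, with primes denoting the second
copy. Delete the link between $w$ and $u_1$, and the link between $w'$ and
$u_1'$. Add a link of size $t$ between $u_1$ and $u_1'$. To form $G_1$,
attach leaves to one vertex of the link between $w$ and $u_t$ in $F$, until
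$G_1$ has as many vertices as $G_0$. Both graphs are connected and planar,
and have $n=\Theta(t^3)$ vertices. The set $\{h,w,h',w',u_1\}$ dominates
$G_0$. The graph $G_1$ is dominated by $h$, $w$ and the vertex carrying the
leaves.

The vertices $u_1,u_1'$ in $G_0$ and $u_1,\dots,u_{t-1}$ in $G_1$ have
isomorphic two-round views, including all degrees. In the view of $u_1$ in
$G_0$, the vertex $u_1'$ takes the place of $w$. Assign the identifiers
$1,\dots,n$ and the port numbers uniformly at random. Then all these
vertices are selected with the same probability $\theta$.

If $\theta\ge1/4$, the expected output size on $G_1$ is at least
$(t-1)/4$. If $\theta<1/4$, then with probability at least $1/2$ neither
$u_1$ nor $u_1'$ is selected in $G_0$. In that event, all $t$ vertices of
their link must be selected. In both cases, some assignment gives expected
ratio at least $(t-1)/12$.
\end{proof}

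\section{Scope and further questions}

The bound $7\gamma(G)-2$ is exact for our algorithm with arbitrary
tie-breaking. In the icosahedron, $\gamma=2$ and all scores are equal, so
each of the twelve vertices may vote for itself.

It remains open whether ratio $7$ is possible in three, four or five
rounds. Our score uses the set $R$, which is known only after round three.
A faster vote must rank a vertex without knowing whether its neighbors are
dominated by $H$, and our payments have no slack for this when $r=6$. We
also do not know whether a small number of rounds suffices with short
messages, or against the fractional optimum.

\end{document}
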